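\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dimF}{\dim_{\mathrm{F}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\slope}{sl}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\newtheorem{defn}{Definition}
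\newtheorem{claim}{Claim}

\title[Fourier decay for almost every Schottky group]{Fourier decay with exponent $\delta/4$ for Patterson-Sullivan measures of almost every Schottky group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for Lebesgue almost every Schottky subgroup of $\mathrm{SL}_2(\R)$, of any rank $r\geq2$ and any dimension $\delta\in(0,1)$, the Fourier transform of the Patterson-Sullivan measure decays with every exponent below $\delta/4$. Thus the Fourier dimension is at least half of the Hausdorff dimension. One parameter is enough: it suffices to shrink the disks of an arbitrary Schottky group by a typical factor. The main step is a sharp large sieve inequality for the planar set formed by the limit points and their velocities.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\mathrm{SL}_2(\R)$ be a Schottky group whose limit set is a bounded Cantor set of dimension $\delta\in(0,1)$, and let $\mu$ be its Patterson-Sullivan measure. We study the size of $\widehat\mu(\xi)=\int e^{-2\pi i\xi x}\,d\mu(x)$. The \emph{Fourier dimension} $\dimF\mu$ is the supremum of those $s$ for which $\abs{\widehat\mu(\xi)}\lesssim\abs{\xi}^{-s/2}$. It is at most $\delta$, and $\mu$ is called \emph{Salem} when equality holds. Bourgain and Dyatlov \cite{BD} bounded $\dimF\mu$ from below by a positive, inexplicit function of $\delta$. Recently Lequen and Sahlsten \cite{LS}, building on \cite{Kaufman,QR,JS}, found the explicit decay exponent $\frac{\delta(2\delta-1)}{(2\delta+1)(3-\delta)}$ when $\delta>1/2$. This exponent vanishes at $\delta=1/2$ and tends to $1/6$ as $\delta\to1$.

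Power decay is now known for many other dynamically defined measures, see \cite{LNP,BKS} and the survey \cite{Sahlsten}, but the known exponents are usually far below the dimension. The same is true of the results for almost every self-similar measure \cite{Solomyak}. Optimal decay can be produced by random diffeomorphisms \cite{Ekstrom}, which use infinitely many independent parameters. A Schottky group has only finitely many, and to our knowledge the literature contains no lower bound for $\dimF\mu$ proportional to $\delta$.

Here we prove such a bound for almost every group. Let $\mathcal S_r\subset\mathrm{SL}_2(\R)^r$ be the open set of $r$-tuples of Schottky generators, defined in \S\ref{sec:schottky}.

\begin{thm}\label{thm:main}
Let $r\geq2$. For Lebesgue almost every $\Gamma\in\mathcal S_r$ and every $\varepsilon>0$, there is $C=C(\Gamma,\varepsilon)$ such that
\[
\abs{\widehat\mu(\xi)}\leq C\abs{\xi}^{-\frac\delta4+\varepsilon}\qquad\text{for all }\abs\xi\geq1.
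\]
In particular $\delta/2\leq\dimF\mu\leq\delta$.
\end{thm}

This follows from a statement about curves. Write $\ell_\theta(\gamma)$ for the translation length of $\gamma$ along a real analytic curve $\theta\mapsto\Gamma_\theta$ in $\mathcal S_r$. We call the curve \emph{lengthening} if for each $\theta$ there is $c>0$ with $\partial_\theta\ell_\theta(\gamma)\geq c\,\ell_\theta(\gamma)$ for all $\gamma\neq1$. Every Schottky group lies on such a curve, obtained by shrinking one disk of each pair about its center (lemma \ref{lem:shrink}).

\begin{thm}\label{thm:curve}
Let $(\Gamma_\theta)$ be a lengthening curve, with dimensions $\delta(\theta)$ and Patterson-Sullivan measures $\mu_\theta$. For every compact interval $\Theta$ of parameters and every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:moment}
\int_\Theta\int_\R\abs{\widehat{\mu_\theta}(\xi)}^{4/\delta(\theta)}\abs{\xi}^{1-\varepsilon}\,d\xi\,d\theta<\infty .
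\end{equation}
We have $\dimF\mu_\theta\geq\delta(\theta)/2$ for almost every $\theta$, and for $0<s<1/2$,
\[
\dim_{\mathrm H}\{\theta:\dimF\mu_\theta<s\,\delta(\theta)\}\leq2s.
\]
\end{thm}

The estimate \eqref{eq:moment} says that $\widehat{\mu_\theta}(\xi)$ has the Salem size $\abs\xi^{-\delta/2}$ in $L^{4/\delta}$ mean, up to an arbitrarily small power of $\abs\xi$. To prove it, we regard $\widehat{\mu_\theta}(\xi)$ as a function of both variables. Locally it is an exponential sum whose frequencies are the pairs $(x,\partial_\theta x)$, with $x$ in the limit set. We show that this planar set satisfies an optimal large sieve inequality, or equivalently an optimal decoupling inequality in the sense of \cite{BourgainDemeter}. (For decoupling on random Cantor sets, see \cite{LabaWang}.) On one block of scales the inequality follows from Parseval's identity, unless the derivative of the preceding word belongs to a small exceptional set. The heart of the proof is that a family of words of positive entropy cannot be steered into these exceptional sets at all scales.

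Several ideas come from earlier work. The splitting into blocks is the fast Fourier transform, as used for Cantor sets by Dyatlov and Jin \cite{DJ}. The separation of near and far pairs is modelled on Bourgain and Guth \cite{BG}, and the passage to non-linear phases on Pramanik and Seeger \cite{PS}. Non-linearity enters through cross-ratios, as in Dolgopyat \cite{Dolgopyat} and Naud \cite{Naud}. Our flattening lemma uses the central limit theorem at each scale, following Hochman \cite{Hochman}; see also Khalil \cite{Khalil}. The principle that a neutral parameter carries little information about the digits is inspired by Wu \cite{Wu} and Austin \cite{Austin}.

\begin{rems}
\begin{itemize}
\item[(1)] For $\delta>1/2$ the exponent $\delta/4$ is at least $3/2$ times that of \cite{LS}. For every $\delta$ it is within a factor $2$ of the best conceivable exponent.
\item[(2)] We do not prove that $\mu$ is Salem. Also, unlike \cite{BD,LS}, Theorem \ref{thm:main} says nothing about a prescribed group.
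\item[(3)] The factor $2$ is lost in passing from $L^{4/\delta}$ to the supremum in $\xi$. The exponent $4/\delta$ in our decoupling inequality cannot be increased, so an improvement needs more parameters or a different idea.
\item[(4)] Proposition \ref{prop:sieve} holds at every point of a lengthening curve. We use no Diophantine condition, no sum-product theorem and no earlier Fourier decay result.
\end{itemize}
\end{rems}

\section{Preliminaries}

\subsection{Schottky subgroups}\label{sec:schottky}
Let $\mathcal A=\{1,\dots,2r\}$ and $\overline a=a+r \bmod 2r$. A tuple $(\gamma_1,\dots,\gamma_r)$ belongs to $\mathcal S_r$ if there are disjoint compact intervals $I_a\subset\R$, $a\in\mathcal A$, such that, with $\gamma_{\overline a}=\gamma_a^{-1}$, each $\gamma_a$ maps the complement of $I_{\overline a}$ in $\R\cup\{\infty\}$ onto the interior of $I_a$.

All words are reduced, and when we write a concatenation $\bu\bv$ it is required to be reduced. Two words are \emph{comparable} if one is a prefix of the other. For $\bu=a_1\cdots a_n$ put $\abs\bu=n$, $\gamma_\bu=\gamma_{a_1}\cdots\gamma_{a_n}$ and $I_\bu=\gamma_{a_1\cdots a_{n-1}}(I_{a_n})$. If $c_\bu$ is the lower left entry of $\gamma_\bu$, then
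\[
\gamma_\bu(z)=x_\bu+\frac{\tau_\bu}{y_\bu-z},\qquad x_\bu=\gamma_\bu(\infty)\in I_{\bu},\quad y_\bu=\gamma_\bu^{-1}(\infty)\in I_{\overline{a_n}},\quad \tau_\bu=c_\bu^{-2}.
\]
We recall from \cite[\S2]{BD} that $\tau_\bu\asymp\abs{I_\bu}$, that $\tau_\bu$ lies between two decaying exponentials of $\abs\bu$, and that $\mu(I_\bu)\asymp\tau_\bu^\delta$.

Constants $C,c$, and those implicit in $\lesssim$ and $\asymp$, may depend on the curve and on a fixed parameter $\theta_0$. We write $e(x)=e^{2\pi ix}$.

\subsection{Shrinking the disks}
For $1\leq a\leq r$, let $h_a^\theta$ be the homothety of ratio $e^{-\theta}$ about the midpoint $o_a$ of $I_a$, and put $\gamma_a(\theta)=h_a^\theta\gamma_a$. This is a strip deformation, and the following is well known \cite{DGK}.

\begin{lem}\label{lem:shrink}
This curve is lengthening.
\end{lem}
\begin{proof}
It suffices to consider $\theta=0$. Let $g$ be hyperbolic, with attracting fixed point $p$ and repelling fixed point $q$. Differentiating the trace gives
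\[
\partial_\theta\big|_{\theta=0}\,\ell(h_a^\theta g)=\frac{(q-o_a)+(p-o_a)}{(q-o_a)-(p-o_a)}.
\]
If $g$ is a cyclically reduced word starting with $a$, then $p\in I_a$ and $q$ lies in another $I_b$, so this number is at least $c>0$. For any cyclically reduced $\bu$, the derivative of $\ell(\gamma_\bu)$ is a sum of $\abs\bu$ such terms: for each letter, permute cyclically, after inverting the word if the letter exceeds $r$. Finally $\ell(\gamma_\bu)\asymp\abs\bu$.
\end{proof}

\subsection{Jets and bounded distortion}
From now on we fix a lengthening curve and a parameter $\theta_0$. Let $D_a$ be the closed complex disk with diameter $I_a$. The map $\gamma_a$ sends $\infty$ and each $D_b$, $b\neq\overline a$, into the interior of $D_a$, and this persists for complex $\theta$ near $\theta_0$. By Cauchy's estimates, each derivative of $x_\bu(\theta)$ and $y_\bu(\theta)$ is bounded near $\theta_0$, uniformly in $\bu$.

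Let $\D=\R[\iota]/(\iota^2)$ be the ring of dual numbers, identified with the Euclidean plane. For $z=x+\iota x'$ we write $\re z=x$. If $x\neq0$, we define the \emph{slope} $\slope z=x'/x$ and the logarithm $\log z=\log\abs x+\iota\slope z$. Both turn products into sums. In $\D$, the notation $z\asymp z'$ means that $z/z'$ and $z'/z$ are bounded, so it implies $\slope z=\slope z'+O(1)$. Multiplication by $z$ has determinant $(\re z)^2$, and we denote its transpose by $z^*$.

The \emph{jet} of a function $f$ is $f(\theta_0)+\iota f'(\theta_0)$. Taking jets is a ring homomorphism. Let $X_\bu,Y_\bu,\lambda_\bu$ be the jets of $x_\bu,y_\bu,\tau_\bu$, and put
\[
Z_\bu(\bv)=(Y_\bu-X_\bv)^{-1}\asymp1 .
\]
Multiplying matrices gives
\begin{equation}\label{eq:cocycle}
\lambda_{\bu\bv}=\lambda_\bu\lambda_\bv Z_\bu(\bv)^2,\qquad
X_{\bu\bv}=X_\bu+\lambda_\bu Z_\bu(\bv),\qquad
Y_{\bu\bv}=Y_\bv-\lambda_\bv Z_\bu(\bv).
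\end{equation}
In particular $\lambda_{\bu\bv}\asymp\lambda_\bu\lambda_\bv$ and $\abs{\partial_\theta^j\tau_\bu}\leq C_j\abs\bu^j\tau_\bu$. With the conventions $\lambda_\varnothing=1$ and $Z_\bu(\varnothing)=0$, we also get
\begin{equation}\label{eq:zoom}
Z_\bu(\bp\bv)=Z_\bu(\bp)+\frac{\lambda_{\bu\bp}}{\lambda_\bu}Z_{\bu\bp}(\bv).
\end{equation}
It follows that if $\bv,\bv'$ are incomparable, with longest common prefix $\bp$, then
\begin{equation}\label{eq:chord}
Z_\bu(\bv)-Z_\bu(\bv')\asymp X_\bv-X_{\bv'}\asymp\lambda_\bp .
\end{equation}
The same holds for $Y_\bv-Y_{\bv'}$ with suffixes in place of prefixes.

\subsection{Stopping time}
For real $m>0$, let $\W_m$ be the set of words $\bv$ with $\tau_\bv\leq2^{-m}$ that have no proper prefix with this property. Their cylinders partition the limit set, and $\#\W_m\asymp2^{\delta m}$. For $\bw\in\W_n$ and $0<t\leq n$, let $\bw_t$ be the prefix of $\bw$ in $\W_t$, and let $\bw_0=\varnothing$. For $I=[s,t]$, define the segment $\bw_I$ by $\bw_t=\bw_s\bw_I$.

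We say that $\bv$ has \emph{depth} $m$ if $\tau_\bv\asymp2^{-m}$, with a constant fixed so that $\bw_I$ always has depth $\abs I$. There are $O(2^{\delta m})$ words of depth $m$, and each is comparable with $O(1)$ others.

\subsection{Patterson-Sullivan measure}
\begin{lem}\label{lem:weights}
The function $\delta(\theta)$ is real analytic, and near $\theta_0$ we have
\[
\abs{\partial_\theta^j\mu_\theta(I_\bu)}\leq C_j\abs\bu^j\mu_\theta(I_\bu).
\]
\end{lem}
\begin{proof}
The measure $\nu_\theta=(1+x^2)^{\delta}\mu_\theta$ is the leading eigenfunctional of the transfer operator with weights $\gamma_a'(z)^\delta$, acting on bounded holomorphic functions on the disks $D_b$. The leading eigenvalue is simple, so $\delta$ and this functional extend holomorphically in $\theta$ \cite{Ruelle}. Now $\mu_\theta(I_\bu)$ is a sum of integrals $\int_{I_b}(1+\gamma_\bu(x)^2)^{-\delta}\gamma_\bu'(x)^\delta\,d\nu_\theta$. For long $\bu$, the integrands remain $O(\tau_\bu^\delta)$ on $D_b$ when $\theta$ moves in a complex disk of radius $c/\abs\bu$. Apply Cauchy's estimates. Short cylinders are finite unions of long ones.
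\end{proof}

\subsection{The jets avoid lines}
The lengthening hypothesis is used only in the next lemma.

\begin{lem}\label{lem:lines}
There is $C_0$ such that for all large $l$, every $\bu$ and every line $L\subset\D$, the words $\bv$ with $\operatorname{dist}(Z_\bu(\bv),L)\leq8^{-l}$ have altogether at most $C_0$ prefixes of depth $l$.
\end{lem}
\begin{proof}
For cyclically reduced $\bp$ we have $2\cosh(\ell(\gamma_\bp)/2)=\tau_\bp^{-1/2}\abs{x_\bp-y_\bp}$ and $X_\bp-Y_\bp\asymp1$. Hence
\begin{equation}\label{eq:drift}
\slope\lambda_\bp\leq C-c\abs\bp .
\end{equation}
This extends to all words, since appending a suitable letter makes a word cyclically reduced.

Take a maximal family of pairwise incomparable prefixes as in the statement, and one word $\bv$ for each. It suffices to bound the size of this family. Let $\bp$ be its longest common prefix. Suppose that two members $\bv,\bv'$ have longest common prefix $\bp\bp'$ with $\abs{\bp'}\geq C_1$. Some third member $\bv''$ separates from $\bv$ at $\bp$. By \eqref{eq:chord} and \eqref{eq:drift}, if $C_1$ is large, the vectors $Z_\bu(\bv)-Z_\bu(\bv')$ and $Z_\bu(\bv)-Z_\bu(\bv'')$ have slopes differing by at least $1$. Their real parts have size $\gtrsim2^{-l}$, so the three points span a triangle of area $\gtrsim4^{-l}$. But a bounded triangle within $8^{-l}$ of a line has area $O(8^{-l})$. So there is no such pair, and the family has at most $(2r)^{C_1}$ members.
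\end{proof}

\section{Proof}

\subsection{Reduction to a large sieve inequality}
Write $\delta=\delta(\theta_0)$ and $p=4/\delta$. Our main estimate is the following.

\begin{prop}\label{prop:sieve}
For every $\kappa>0$ there is $C_\kappa$ such that for every $m\geq1$, every word $\bu$, every $1$-separated set $R\subset\R^2$ of diameter at most $2^m$ and all coefficients $a_\bv$,
\begin{equation}\label{eq:sieve}
\sum_{\omega\in R}\Big|\sum_{\bv\in\W_m}a_\bv\,e(\omega\cdot Z_\bu(\bv))\Big|^2\leq C_\kappa2^{(\delta+\kappa)m}(\#R)^{1-\delta/2}\sum_\bv\abs{a_\bv}^2 .
\end{equation}
\end{prop}

We prove it in \S\ref{sec:sieve}. First we deduce the theorems.

\begin{lem}[Decoupling]\label{lem:decoupling}
Let $\varepsilon>0$ and let $m$ be large. For every $\bu$, if each $f_\bv\in L^p(\R^2)$, $\bv\in\W_m$, has Fourier support in the disk $B(Z_\bu(\bv),m^22^{-m})$, then
\[
\Big\|\sum_\bv f_\bv\Big\|_p\leq2^{\varepsilon m}\Big(\sum_\bv\norm{f_\bv}_p^2\Big)^{1/2}.
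\]
\end{lem}
\begin{proof}
Let $Q$ be a square of side $2^{m-1}$, let $\norm a_2=1$, and let $S(\omega)$ be the inner sum in \eqref{eq:sieve}, which we use with $\kappa=\varepsilon$. If $R$ is a maximal $1$-separated subset of $Q\cap\{\abs S\geq s\}$, then $s^p\#R\lesssim2^{\varepsilon pm/2}\abs Q$. Summing over $O(m)$ dyadic values $s\geq1$ shows that the $L^p$ average of $S$ on $Q$ is $O(m2^{\varepsilon m/2})$.

Now write $f_\bv(\omega)=e(\omega\cdot Z_\bu(\bv))g_\bv(\omega)$. Sobolev's inequality gives, for $\omega\in Q$,
\[
\Big|\sum_\bv f_\bv(\omega)\Big|\lesssim\sum_{\abs\alpha\leq2}\frac{2^{m\abs\alpha}}{\abs Q}\int_Q\Big|\sum_\bv e(\omega\cdot Z_\bu(\bv))\,\partial^\alpha g_\bv(\omega')\Big|\,d\omega'.
\]
Apply the first paragraph for each $\omega'$ and sum over a tiling by squares $Q$. The inequalities of Minkowski and Bernstein give the result with constant $O(m^52^{\varepsilon m/2})$.
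\end{proof}

Taking all $g_\bv$ equal and looking near $\omega=0$ shows that the lemma fails for $p>4/\delta$.

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Fix a small $\varepsilon>0$ and a large $m$ as in lemma \ref{lem:decoupling}. Let $U$ be a small neighborhood of $\theta_0$, depending on $\varepsilon$ and $m$, and let $N$ be large. With $n=\lceil C\log N\rceil$, put
\[
F_\bu(\xi,\theta)=\sum_{\substack{\abs\bw=n\\ \bu\text{ prefix of }\bw}}\mu_\theta(I_\bw)\,e(\xi x_\bw(\theta)),\qquad F=\sum_{a\in\mathcal A}F_a .
\]
Then $\abs F=\abs{\widehat{\mu_\theta}(\xi)}+O(N^{-10})$ on $[N,2N]\times U$. Form a tree of words by starting from the letters, giving $\bu$ the children $\bu\bv$ with $\bv\in\W_m$, and stopping as soon as $\tau_\bu(\theta_0)\leq N^{-1+3\varepsilon}$. It has at most $2m^{-1}\log_2N$ generations. If $U$ is small, every node other than a leaf satisfies $\tau_\bu(\theta)\geq N^{-1+2\varepsilon}$ near $U$.

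Cover $[N,2N]\times U$ by boundedly overlapping rectangles $B$ of size $N^{1-\varepsilon}\times N^{-\varepsilon}$. If $B$ has center $(\xi_B,\theta_B)$, use the coordinates $\omega=(\xi,\xi_B\theta)$, and let $\chi_B$ be an adapted bump function equal to $1$ on $B$. We claim that for every node $\bu$ other than a leaf,
\begin{equation}\label{eq:step}
\norm{\chi_BF_\bu}_{L^p(d\omega)}\leq2^{\varepsilon m}\Big(\sum_{\bv\in\W_m}\norm{\chi_BF_{\bu\bv}}_{L^p(d\omega)}^2\Big)^{1/2}+O(N^{-\infty}).
\end{equation}
Let $\lambda$ be the jet of $\tau_\bu$ at $\theta_B$, and $\tau=\re\lambda$. For $\bw=\bu\bv\bw'$, the phase $\xi(x_\bw-x_\bu)$ has $\omega$-derivatives of order $j$ of size $O(n^jN^{1-j}\tau)$. By \eqref{eq:cocycle}, its gradient at the center of $B$ is $\lambda Z_\bu(\bv\bw')$, with $Z_\bu$ computed at $\theta_B$. For small $U$, replacing $\theta_B$ by $\theta_0$ changes $Z_\bu$ by at most $2^{-m}$. The gradient varies by $O(n^2N^{-\varepsilon}\tau)$ on the support of $\chi_B$, and $\abs{\lambda^{-1}}\lesssim n/\tau$. So it stays in $\lambda B(Z_\bu(\bv),Cm2^{-m})$. Its distance to the complement of $\lambda B(Z_\bu(\bv),m^22^{-m}/2)$ is therefore $\gtrsim_m\tau/n$, which exceeds the reciprocal of the side of $B$ by a power of $N$.

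Integration by parts, with lemma \ref{lem:weights} for the amplitudes, now shows that $\chi_Be(-\xi x_\bu)F_{\bu\bv}$ is within $O(N^{-\infty})$ in $L^p$ of a function with Fourier support in $\lambda B(Z_\bu(\bv),m^22^{-m})$. Lemma \ref{lem:decoupling} is invariant under linear changes of variables, so \eqref{eq:step} follows.

There are $O(N^\delta)$ leaves. By lemma \ref{lem:weights}, each satisfies $\abs{F_\bu}\leq\mu_\theta(I_\bu)\lesssim N^{-\delta+4\varepsilon}$ if $U$ is small. Iterating \eqref{eq:step} and using $\delta p/2=2$, we obtain
\begin{equation}\label{eq:Lp}
\sum_B\norm{\chi_BF}_{L^p(d\omega)}^p\lesssim N^2\cdot N^{-\delta p/2+O(\varepsilon)}=N^{O(\varepsilon)}.
\end{equation}
Thus the mean of $\abs{\widehat{\mu_\theta}(\xi)}^p$ on $[N,2N]\times U$ is $O(N^{-2+O(\varepsilon)})$. We may assume $4/\delta(\theta)\geq(1-\varepsilon)p$ on $U$. Since $\abs{\widehat{\mu_\theta}}\leq1$, H\"older's inequality gives the same bound with the exponent $4/\delta(\theta)$. Summing over dyadic $N$ and covering $\Theta$ by finitely many such neighborhoods proves \eqref{eq:moment}.

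As $\mu_\theta$ has compact support, $\widehat{\mu_\theta}$ equals its convolution with a Schwartz function. So finiteness of the inner integral in \eqref{eq:moment} implies $\abs{\widehat{\mu_\theta}(\xi)}^{4/\delta(\theta)}\lesssim_\theta\abs\xi^{-1+\varepsilon}$. This gives the almost everywhere statement.

Finally, up to $O(N^{-\infty})$, the function $\chi_BF$ has Fourier support in a fixed disk. By \eqref{eq:Lp}, there are at most $N^{2s+O(\varepsilon)}$ unit squares in $\omega$ on which $\abs F$ reaches $N^{-s\delta/2-\varepsilon}$. They project to as many intervals of length $O(1/N)$ in $\theta$. Any $\theta\in U$ with $\dimF\mu_\theta<s\delta(\theta)$ lies in one of these intervals for infinitely many dyadic $N$. Such $\theta$ form a set of dimension at most $2s+O(\varepsilon)$, and $\theta_0$ and $\varepsilon$ were arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
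Near a point of $\mathcal S_r$, keep $I_{r+1},\dots,I_{2r}$ fixed, so that $I_1,\dots,I_r$ are analytic functions of the generators. The curves of lemma \ref{lem:shrink} are then the orbits of a non-vanishing analytic vector field. The set where $\dimF\mu<\delta/2$ is Borel, and by Theorem \ref{thm:curve} it is null on each orbit. Apply Fubini's theorem in a flow box.
\end{proof}

\subsection{Proof of the large sieve inequality}\label{sec:sieve}
Call $\kappa\in(0,1]$ \emph{admissible} if \eqref{eq:sieve} holds for some $C_\kappa$. Since $\#R\lesssim4^m$, Cauchy-Schwarz shows that $1$ is admissible. We fix an admissible $\kappa$ and prove that $\kappa-\kappa^3/500$ is admissible. Iterating this proves the proposition.

All matrix norms below are operator norms on $\ell^2$, and $\lessapprox$ hides a factor $C_\kappa m^C$.

\begin{lem}\label{lem:schur}
Suppose that $\omega_i,z_j\in\R^2$ and $\abs{\omega_i}\abs{z_j}\leq K$ for all $i,j$, where $K\geq2$. Multiplying the entries of a matrix by $e(\omega_i\cdot z_j)$ changes its norm by a factor at most $K^C$.
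\end{lem}
\begin{proof}
Rescale so that $\abs{\omega_i}\leq K$ and $\abs{z_j}\leq1$. After a smooth cutoff in $z$, we can expand $e(\omega\cdot z)=\sum_{k\in\Z^2}c_k(\omega)e(k\cdot z/4)$ with $\sum_k\sup_\omega\abs{c_k}\leq K^C$. Each term acts by diagonal matrices on the two sides.
\end{proof}

As a consequence, \eqref{eq:sieve} remains true with $\lessapprox$ if $\bv$ ranges over all words with $\tau_\bv\asymp2^{-m}$, and $R$ has diameter $\lessapprox2^m$ and $\lessapprox1$ points in each unit disk. Indeed, we can split $R$, translate it to the origin, and replace each $\bv$ by a comparable word of $\W_m$, which moves $Z_\bu(\bv)$ by $O(m2^{-m})$.

Let $m_0$ be a large power of $2$ and $n$ a multiple of $m_0$. By a \emph{time} we mean a multiple of $m_0$ in $[0,n]$. Fix $\bu$.

\begin{defn}
For $\bw\in\W_n$ and a time $t$, let $b_t$ be the integer part of $\slope(\lambda_{\bu\bw_t}/\lambda_\bu)$. The \emph{frame} of $\bw$ is the sequence $\phi_t=2^{-t}(1+\iota b_t)$, and its \emph{state} at time $t$ is
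\[
\zeta_t(\bw)=\frac{\lambda_{\bu\bw_t}}{\lambda_\bu\phi_t}\asymp1 .
\]
A set $\cE\subset\W_n$ of words with a common frame is \emph{$(m,h)$-thin} at a time $t\geq m$ if, for every word $\by$, the set $\{\zeta_t(\bw):\bw\in\cE,\ \bw_{[t-m,t]}=\by\}$ can be covered by $2^{(2-h)m}$ disks of radius $2^{-m}$.
\end{defn}

There are at most $(Cm_0)^{n/m_0}$ frames. Indeed $\phi_0=1$, and for $s<t$,
\begin{equation}\label{eq:frame}
\abs{b_t-b_s}\lesssim t-s,\qquad\text{so that}\qquad\abs{\phi_t/\phi_s}\lesssim(t-s)2^{s-t}.
\end{equation}

The following lemma is proved in \S\ref{sec:NC}.

\begin{lem}[Non-concentration]\label{lem:NC}
Let $h\in(0,1)$ and let $m_0$ be a large power of $2$. There is a power of two $m_*\geq m_0$, independent of $\bu$, with the following property. Suppose that $m_*$ divides $n$, that $\cE\subset\W_n$ has a common frame, and that $\#\cE\geq2^{hn}$. Then for some power of two $m\in[m_0,m_*]$, there are at least $\frac{hn}{20m}$ times $t\in\{m,2m,\dots,n-m\}$ at which $\cE$ is not $(m,h)$-thin.
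\end{lem}

We apply it with $h=\kappa/2$. The next lemma says that \eqref{eq:sieve} improves for all but a thin set of states. Let $R'\subset\Z^2\cap B(0,Cm2^m)$ be non-empty and put $\Pi=2^{\delta m}(\#R')^{1-\delta/2}$. For a word $\bu'$ and $\zeta\asymp1$, let $M(R',\bu',\zeta)$ be the matrix with entries $e(\omega\cdot\zeta Z_{\bu'}(\bv))$, where $\omega\in R'$ and $\bv$ has depth $m$. By admissibility,
\begin{equation}\label{eq:always}
\norm{M(R',\bu',\zeta)}^2\lessapprox2^{\kappa m}\Pi .
\end{equation}
Call this matrix \emph{good} if its squared norm is at most $2^{(\kappa-\kappa^2/10)m}\Pi$, and \emph{bad} otherwise.

\begin{lem}\label{lem:block}
Let $m$ be large in terms of $\kappa$. Fix $R'$ and a word $\by$ of depth $m$. The set of $\zeta\asymp1$ such that $M(R',\bu',\zeta)$ is bad for some $\bu'$ ending in $\by$ can be covered by $2^{(2-\kappa/2)m}$ disks of radius $2^{-m}$.
\end{lem}
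\begin{proof}
Let $G_\zeta$ be the Gram matrix of the columns of $M(R',\by,\zeta)$, and put $\beta=\kappa/8$. Write $G_\zeta=G_\zeta^{\mathrm{near}}+G_\zeta^{\mathrm{far}}$, where the first term keeps the pairs $\bv,\bv'$ with the same prefix $\bp\in\W_{\beta m}$.

The near part is block diagonal. By \eqref{eq:zoom}, the block indexed by $\bp$ is the Gram matrix for the points $Z_{\by\bp}(\bv_1)$, where $\tau_{\bv_1}\asymp2^{-(1-\beta)m}$, and the frequencies $(\zeta\lambda_{\by\bp}/\lambda_\by)^*R'$. These frequencies form a set of diameter $\lessapprox2^{(1-\beta)m}$, which splits into $\lessapprox4^{\beta m}$ sets that are $1$-separated. Admissibility and H\"older's inequality give, for every $\zeta\asymp1$,
\[
\norm{G_\zeta^{\mathrm{near}}}\lessapprox2^{(\delta+\kappa)(1-\beta)m}(4^{\beta m})^{\delta/2}(\#R')^{1-\delta/2}=2^{(\kappa-\kappa^2/8)m}\Pi .
\]

For a far pair, $\Delta=Z_\by(\bv)-Z_\by(\bv')$ is bounded, and $\abs{\re\Delta}\gtrsim2^{-\beta m}$ by \eqref{eq:chord}. The substitution $z=\zeta\Delta$ and Parseval's identity give
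\[
\int_{\abs\zeta\leq C}\Big|\sum_{\omega\in R'}e(\omega\cdot\zeta\Delta)\Big|^2d\zeta\lesssim4^{\beta m}\#R' .
\]
Sum over the pairs and bound the operator norm by the Hilbert-Schmidt norm. Since $\delta\leq1$, we get $\int\|G_\zeta^{\mathrm{far}}\|^2d\zeta\lesssim4^{\beta m}\Pi^2$. Hence $\|G_\zeta^{\mathrm{far}}\|\leq2^{\kappa m/2}\Pi$ outside a set of area $O(2^{-3\kappa m/4})$.

If $\bu'$ ends in $\by$, then $Z_{\bu'}=Z_\by+O(m2^{-m})$ by \eqref{eq:cocycle}. So lemma \ref{lem:schur} gives $\norm{M(R',\bu',\zeta)}^2\lessapprox\norm{G_{\zeta'}}$ whenever $\abs{\zeta-\zeta'}\leq2^{-m}$. For large $m$, the whole $2^{-m}$-neighborhood of the set in the statement therefore lies in the exceptional set above. This gives the covering bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
We must bound the matrix $e(\omega\cdot Z_\bu(\bw))$, with $\omega\in R$ and $\bw\in\W_n$. We call a factor \emph{negligible} if it is $O(n^Cm_0^{Cn/m_0})$, with $C$ independent of $m_0$. By lemma \ref{lem:schur} and the observation after it, we may assume that $m_*$ divides $n$ and that $R\subset\Z^2\cap B(0,C2^n)$. At a negligible cost, we keep only the words with a given frame $(\phi_t)$.

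\emph{Step 1: digits.} The map $(\phi_t^{-1})^*$ sends $\Z^2$ onto $2^t\Z^2$. So every $\omega\in R$ has a unique expansion over the times,
\[
\omega=\sum_{t\leq n}(\phi_t^{-1})^*\omega_t,\qquad\omega_t\in\{0,\dots,2^{m_0}-1\}^2\ \text{ for }t<n,\qquad \omega_n\in\Z^2 .
\]
By \eqref{eq:frame}, $\abs{\omega_n}\lesssim n$. We fix $\omega_n$ and absorb it into the coefficients. Let $R_t$ be the set of tails $\omega_{\geq t}=(\omega_s)_{s\geq t}$ of elements of $R$. These sets are the levels of a tree. Sort its nodes dyadically by their number of children, starting next to the leaves and continuing within each class. This splits $R$ into a negligible number of pieces. So we may assume that each node of $R_{t+m_0}$ has between $N_t/2$ and $N_t$ children in $R_t$. Then
\begin{equation}\label{eq:uniform}
\prod_{t<n}N_t\leq2^{n/m_0}\#R .
\end{equation}

\emph{Step 2: factorization.} The phase is now $\sum_{t<n}\omega_t\cdot\phi_t^{-1}Z_\bu(\bw)$. By \eqref{eq:zoom} and \eqref{eq:frame},
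\[
\abs{\phi_t^{-1}\big(Z_\bu(\bw)-Z_\bu(\bw_{t+m_0})\big)}\lesssim m_02^{-m_0}.
\]
Applying lemma \ref{lem:schur} once for each $t$, we pass at a negligible cost to the matrix
\[
K(\omega,\bw)=\prod_{t<n}e\big(\omega_t\cdot\phi_t^{-1}Z_\bu(\bw_{t+m_0})\big).
\]
Let $H_t$ be the $\ell^2$ space on the pairs $(\omega_{\geq t},\bw_t)$. Then $K=K_0K_{m_0}\cdots K_{n-m_0}$, where $K_t:H_{t+m_0}\to H_t$ is given by
\[
K_tf(\omega_{\geq t},\bw_t)=\sum_{\bw_{t+m_0}\text{ extending }\bw_t}e\big(\omega_t\cdot\phi_t^{-1}Z_\bu(\bw_{t+m_0})\big)f(\omega_{\geq t+m_0},\bw_{t+m_0}).
\]

Let $m\in[m_0,m_*]$ be a power of two and let $t<n$ be a multiple of $m$. The operator $K_{[t,t+m]}=K_t\cdots K_{t+m-m_0}$ is a direct sum of blocks indexed by $(\omega_{\geq t+m},\bw_t)$. In one block, replace each $\bw_{s+m_0}$ by $\bw_{t+m}$, at a total cost $m_0^{Cm/m_0}$, and then use \eqref{eq:zoom}. Up to unimodular factors in the rows, the block becomes a submatrix of
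\begin{equation}\label{eq:blockmatrix}
M(R',\bu\bw_t,\zeta_t(\bw)).
\end{equation}
Here $R'$ consists of the distinct integer points $\sum_{t\leq s<t+m}(\phi_t/\phi_s)^*\omega_s$ given by the descendants of $\omega_{\geq t+m}$. They have size $O(m2^m)$, and $\#R'\leq\prod_{t\leq s<t+m}N_s$. We call the interval $[t,t+m]$ good or bad for the pair $(\omega,\bw)$ according to the matrix \eqref{eq:blockmatrix}. This depends only on $(\omega_{\geq t},\bw_t)$.

\emph{Step 3: many good intervals.} There are at most $2n/m_0$ intervals in all, hence at most $4^{n/m_0}$ patterns of good and bad intervals. Consider first the pairs $(\omega,\bw)$ that have, for some $m$, at least $\frac{hn}{20m}$ good intervals of length $m$. Sort them by the largest such $m$ and by the pattern of the intervals of length at least $m$.

These intervals start at multiples of $m$. So the restriction of $K$ to one class is obtained by inserting coordinate projections between the factors $K_{[t,t+m]}$ and at the left end. We bound each factor by \eqref{eq:always}, or by the definition of a good matrix where the pattern allows it. By \eqref{eq:uniform}, the squared norm of the restriction is, up to a negligible factor, at most
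\begin{equation}\label{eq:gain}
2^{-\frac{\kappa^2}{10}\cdot\frac{hn}{20}}\,2^{(\delta+\kappa)n}(\#R)^{1-\delta/2}=2^{(\delta+\kappa-\kappa^3/400)n}(\#R)^{1-\delta/2}.
\end{equation}

\emph{Step 4: few good intervals.} Sort the remaining pairs by their full pattern. Fix a pattern and $\omega$, and let $\cE$ be the set of corresponding words. By lemma \ref{lem:block}, $\cE$ is $(m,h)$-thin at each $t\geq m$ for which $[t,t+m]$ is bad. Lemma \ref{lem:NC} then forces $\#\cE<2^{hn}$. So the restriction of $K$ to this pattern has squared Hilbert-Schmidt norm at most
\[
2^{hn}\#R\lesssim2^{(\delta+\kappa/2)n}(\#R)^{1-\delta/2},
\]
which is smaller than \eqref{eq:gain}.

Add up the classes, and take $m_0$ so large that the negligible factors are $O(2^{\kappa^3n/2000})$. Then $\kappa-\kappa^3/500$ is admissible.
\end{proof}

\subsection{Proof of the non-concentration lemma}\label{sec:NC}
We need a flattening estimate, proved in \S\ref{sec:flat}. Consider a random word $\by=\by_1\cdots\by_{m/l}$, given as a sequence of pieces of depth $l$. We assume that
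\begin{equation}\label{eq:commonframe}
\lambda_{\by_1\cdots\by_{s/l}}\asymp\phi_s\qquad(s=l,2l,\dots,m),
\end{equation}
where $\phi_s=2^{-s}(1+\iota b_s)$ is non-random and satisfies $b_0=0$ and \eqref{eq:frame}. Say that $\by$ is \emph{spread} at $s\in\{0,l,\dots,m-l\}$ if the conditional law of the next piece, given the first $s/l$ pieces of $\by$, gives mass at most $1/2$ to every set of at most $C_0$ words. Here $C_0$ comes from lemma \ref{lem:lines}. Say that $\by$ is \emph{$\beta$-regular} if it is spread at all but at most $\beta m/l$ values of $s$. Finally, let $\Psi$ be a $\D$-valued function of words such that, for each non-empty $\bp$, there is $z_\bp\asymp1$ with
\begin{equation}\label{eq:Psi}
\Psi(\bp\bv)=\Psi(\bp)+z_\bp\lambda_\bp\big(Z_\bp(\bv)+O(\abs{\lambda_\bp})\big).
\end{equation}

\begin{lem}[Flattening]\label{lem:flat}
Let $0<\beta<1/20$ and let $l$ be large. There is $k$ such that for all large $m$ the following holds. If $\by^1,\dots,\by^k$ are independent copies of $\by$ and $z\in\D$, then
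\[
\mathbb P\Big(\text{all }\by^i\text{ are $\beta$-regular and }\Big|\sum_i\Psi(\by^i)-z\Big|\leq2^{-(1-3\beta)m}\Big)\leq2^{-(2-20\beta)m}.
\]
Both $k$ and the threshold for $m$ depend only on $\beta$, $l$ and the implicit constants above.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:NC}]
Suppose that there is a sequence of counterexamples with $m_*\to\infty$. Put $\beta=h/40$ and $\varepsilon_0=h\beta/32$. The lengths $l,m$ and the integer $J$ below are powers of two.

\emph{Step 1: choice of scales.} For a dyadic interval $I\subset[0,n]$ with length in $[m_0,m_*]$, let $\cE_I=\{\bw_I:\bw\in\cE\}$ and
\[
\rho(I)=\abs I^{-1}\log_2\#\cE_I\in[0,1].
\]
Let $\rho_l$ be the step function equal to $\rho(I)$ on each dyadic $I$ of length $l$, and let $\langle\cdot\rangle$ denote the average over $[0,n]$. Then $\langle\rho_l\rangle\geq h$, and $\rho(I)$ is at most the mean of its values on the two halves of $I$. Consequently, for $l\leq m$,
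\[
\langle\rho_m\rangle\leq\langle\rho_l\rangle,\qquad\langle(\rho_l-\rho_m)^2\rangle\leq\langle\rho_l^2\rangle-\langle\rho_m^2\rangle .
\]
Pass to a subsequence along which $\langle\rho_l\rangle$ and $\langle\rho_l^2\rangle$ converge for each $l$. The limits are non-increasing in $l$, so they converge as $l\to\infty$. We can therefore fix $l$, large enough for lemma \ref{lem:flat} and with $(2C_0)^{1/l}\leq2^{\varepsilon_0}$, such that for each $m\geq l$ we eventually have
\[
\big\langle\abs{\rho_l-\rho_{2m}}+\abs{\rho_m-\rho_{2m}}\big\rangle\leq\varepsilon_0h/12 .
\]
Call a dyadic interval $I$ of length $2m$ \emph{rich} if
\[
\rho(I)\geq h/2\qquad\text{and}\qquad\int_I\big(\abs{\rho_l-\rho(I)}+\abs{\rho_m-\rho(I)}\big)\leq\varepsilon_0m .
\]
By Markov's inequality, the proportion of rich intervals is at least $h/2-h/6=h/3$. As $\cE$ is a counterexample, at least $\frac{hn}{10m}$ rich intervals have a midpoint at which $\cE$ is $(m,h)$-thin.

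Let $I'$ be either half of a rich interval. For any collection of dyadic subintervals $I''\subset I'$ of length $l$, with total length at most $(1-\beta/4)m$, richness gives
\begin{equation}\label{eq:omit}
\prod_{I''}\#\cE_{I''}\leq2^{(2\varepsilon_0-h\beta/8)m}\#\cE_{I'}=2^{-2\varepsilon_0m}\#\cE_{I'} .
\end{equation}

\emph{Step 2: counting through the states.} Take a dyadic interval $I$ of length $Jm$, where $J\geq2$. Divide it into intervals $I_1,\dots,I_J$ of length $m$, with right endpoints $t_j$, and write $\cE_j=\cE_{I_j}$. If $\by=\bw_{I_j}$ and $\by'=\bw_{I_{j+1}}$, then \eqref{eq:cocycle} gives
\[
\log\zeta_{t_{j+1}}(\bw)=\log\zeta_{t_j}(\bw)+2\log Z_\by(\by')+\log\frac{\lambda_{\by'}\phi_{t_j}}{\phi_{t_{j+1}}}+O(m2^{-m}).
\]
For $z\in\D$, let $[z]\in\Z^2$ be the coordinatewise integer part of $2^mz$. Let $\Omega_j\subset\cE_j\times\Z^2$ be the set of pairs $(\bw_{I_j},[\log\zeta_{t_j}(\bw)])$ with $\bw\in\cE$. Then $\#\Omega_j\lesssim4^m\#\cE_j$. Define $\mathcal T_j:\ell^2(\Omega_j)\to\ell^2(\cE_{j+1}\times\Z^2)$ by
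\[
\mathcal T_jg(\by',x)=\sum_{\by:\ \by\by'\text{ reduced}}g\big(\by,x-[2\log Z_\by(\by')]\big),
\]
and write $\norm{\mathcal T_j}=q_j(\#\cE_j\,\#\cE_{j+1})^{1/2}$, so that $q_j\leq1$.

Each element of $\cE_I$ is determined by a chain in $\Omega_1\times\dots\times\Omega_J$ obeying the recurrence above. There are $(Cm)^{2J}$ choices for the rounded error terms. Once they are fixed, the number of chains is a matrix coefficient, between $\mathbf 1_{\Omega_1}$ and $\mathbf 1_{\Omega_J}$, of a product of the operators $\mathcal T_j$, each followed by a $\by'$-dependent translation in $x$ and by restriction to $\Omega_{j+1}$. Therefore
\begin{equation}\label{eq:chains}
\#\cE_I\leq(Cm)^{2J}4^m\prod_{j\leq J}\#\cE_j\prod_{j<J}q_j .
\end{equation}

\begin{claim}
There is $\eta>0$, independent of $m$ and $J$, such that for large $m$ we have $q_j\leq2^{-\eta m}$ whenever $I_j\cup I_{j+1}$ is rich and $\cE$ is $(m,h)$-thin at $t_j$.
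\end{claim}

Granting this, take logarithms in \eqref{eq:chains} and sum over $I$ to obtain
\[
\langle\rho_{Jm}\rangle\leq\langle\rho_m\rangle+\frac2J+\frac{C\log m}m-\frac{\eta h}{10}.
\]
Fix $J\geq40/(\eta h)$, pass to the limit along the counterexamples, and let $m\to\infty$. The two averages have the same limit, which is a contradiction.

\emph{Step 3: proof of the claim.} Give $\cE_j$ and $\cE_{j+1}$ their uniform measures. Cut each of their elements into pieces of depth $l$, using one word $\bw\in\cE$ from which it arises. For $\by'\in\cE_{j+1}$, condition \eqref{eq:commonframe} holds with the sequence $\phi_{t_j+s}/\phi_{t_j}$.

First, $\by'$ is $\beta$-regular outside an event of exponentially small probability. Indeed, after each initial sequence of pieces at which $\by'$ is not spread, designate at most $C_0$ words carrying at least half of the conditional mass. By \eqref{eq:omit}, the probability that $\by'$ has at least $\beta m/4l$ designated pieces is at most $(2C_0)^{m/l}2^{-2\varepsilon_0m}\leq2^{-\varepsilon_0m}$. By Azuma's inequality, the probability that it has fewer and is not $\beta$-regular is at most $e^{-c\beta^2m/l}$.

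Second, call $\by,\widetilde\by\in\cE_j$ \emph{distant} if $\abs{y_\by-y_{\widetilde\by}}\geq2^{-\beta m}$. Otherwise, by \eqref{eq:chord}, they share a suffix $\bp$ with $\tau_\bp\lesssim2^{-\beta m}$. In that case $\widetilde\by$ is determined, up to $O(1)$ choices, by $\by$ and by its own first $\lfloor(1-\beta/2)m/l\rfloor$ pieces. By \eqref{eq:omit}, all but a proportion $O(2^{-2\varepsilon_0m})$ of the pairs are distant.

Now take the Fourier transform in $x\in\Z^2$, with dual variable $\vartheta\in[0,1]^2$. The operator $\mathcal T_j$ becomes the matrix $e(-\vartheta\cdot[2\log Z_\by(\by')])$, with zero entries where $\by\by'$ is not reduced. Let $q(\vartheta)$ be its norm divided by $(\#\cE_j\,\#\cE_{j+1})^{1/2}$. Bounding the norm by the Schatten $4$-norm and discarding the two exceptional events, we get $\eta_0=\eta_0(h,l)>0$ with
\[
q(\vartheta)^4\lesssim2^{-\eta_0m}+Q(\vartheta),\qquad Q(\vartheta)=\E_{\by,\widetilde\by}\,\mathbf 1_{\mathrm{distant}}\abs{\widehat{\sigma_{\by,\widetilde\by}}(\vartheta)}^2 .
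\]
Here $\sigma_{\by,\widetilde\by}$ is the law of $[2\log Z_\by(\by')]-[2\log Z_{\widetilde\by}(\by')]$, restricted to those $\beta$-regular $\by'$ that can follow both $\by$ and $\widetilde\by$.

For a distant pair, consider the function
\[
f(X)=\frac{2}{Y_\by-Y_{\widetilde\by}}\log\frac{Y_{\widetilde\by}-X}{Y_\by-X},\qquad f'(X)=\frac{-2}{(Y_\by-X)(Y_{\widetilde\by}-X)} .
\]
Put $\Psi(\bv)=f(X_\bv)$ if $\bv$ can follow both words, and $\Psi(\bv)=X_\bv$ otherwise. On the relevant intervals $f'\asymp1$ and $f''=O(1)$. So Taylor's formula in $\D$ and \eqref{eq:cocycle} give \eqref{eq:Psi}, with uniform constants. Since $\abs{(Y_\by-Y_{\widetilde\by})^{-1}}\lesssim4^{\beta m}$, fixing the sum of $k$ samples from $\sigma_{\by,\widetilde\by}$ confines the corresponding sum of values of $\Psi$ to a disk of radius $O(k2^{-(1-2\beta)m})$. By Jensen's inequality, Parseval's identity and lemma \ref{lem:flat},
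\[
\int Q^k\,d\vartheta\leq\max_{\by,\widetilde\by\text{ distant}}\ \max_{x}\sigma_{\by,\widetilde\by}^{*k}(x)\leq2^{-(2-h/2)m}.
\]

Finally, let $g\in\ell^2(\Omega_j)$ have norm $1$. By thinness, each $g(\by,\cdot)$ is supported on $O(2^{(2-h)m})$ points. So the probability density $\norm{\widehat g(\cdot,\vartheta)}^2$ is $O(2^{(2-h)m})$, and Jensen's inequality gives
\[
\Big(\int q(\vartheta)^2\norm{\widehat g(\cdot,\vartheta)}^2d\vartheta\Big)^2\lesssim2^{-\eta_0m}+\Big(2^{(2-h)m}\int Q^k\,d\vartheta\Big)^{1/k}\leq2^{-\eta_0m}+2^{-hm/2k}.
\]
The supremum over $g$ of the left side is at least $q_j^4$. This proves the claim and the lemma.
\end{proof}

\subsection{Proof of the flattening lemma}\label{sec:flat}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Let $T$ be a large multiple of $l$, put $k=4^T$, and let $m$ be large in terms of $T$. Let $\cF_s$ be the $\sigma$-algebra generated by the first $s/l$ pieces of all $k$ words. Put
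\[
S=\sum_i\Psi(\by^i),\qquad S_s=\E(S\mid\cF_s),\qquad\abs x_s=\abs{x/\phi_s}.
\]
By \eqref{eq:frame}, $\abs x_s\lesssim(s'-s)2^{s-s'}\abs x_{s'}$ for $s<s'$. Let $s\geq\beta m$. Given $\cF_s$, the $k$ words are independent. By \eqref{eq:commonframe} and \eqref{eq:Psi}, each $\Psi(\by^i)$ is within $O(1)$ of its conditional mean in the norm $\abs\cdot_s$. We draw three conclusions.

First, applying this at time $s+3T$ gives $\abs{S-S_{s+3T}}_s\leq CT8^{-T}k\leq1$.

Second, by Hoeffding's inequality, the $\cF_{s+3T}$-measurable event
\[
A_s=\{\abs{S_{s+3T}-S_s}_s>T2^T\}
\]
satisfies $\mathbb P(A_s\mid\cF_s)\leq e^{-cT^2}$.

Third, call $s$ \emph{active} if at least half of the words are spread at $s$. This is an $\cF_s$-measurable condition. We claim that the $\cF_{s+T}$-measurable event
\[
B_s=\{s\text{ is active and }\abs{S_{s+T}-z}_s\leq T^3\}
\]
satisfies $\mathbb P(B_s\mid\cF_s)\leq C_lT^64^{-T}$. To see this, write $\by^i=\bp\bv$, with $\bp$ known at time $s$. Up to an $\cF_s$-measurable translation,
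\[
\phi_s^{-1}\,\E\big(\Psi(\by^i)\mid\cF_{s+T}\big)=\frac{z_\bp\lambda_\bp}{\phi_s}Z_\bp(\bv)+O(s2^{-s}+T2^{-T}),\qquad\frac{z_\bp\lambda_\bp}{\phi_s}\asymp1 .
\]
If $\by^i$ is spread at $s$, lemma \ref{lem:lines} shows that this vector lies at distance $\gtrsim8^{-l}$ from any given line with conditional probability at least $1/2$. Its covariance matrix is thus at least $c_l$ times the identity. The vector is also bounded, so its characteristic function has modulus at most $\exp(-c_l\abs\vartheta^2)$ for $\abs\vartheta\leq c$. When $s$ is active, Esseen's inequality \cite{Esseen} bounds the conditional probability that $\phi_s^{-1}S_{s+T}$ lies in a given unit disk by
\[
C\int_{\abs\vartheta\leq c}e^{-c_lk\abs\vartheta^2/2}\,d\vartheta\leq C_l/k .
\]
Covering a disk of radius $T^3$ by unit disks proves the bound on $B_s$.

Now suppose that the event in the lemma occurs, and let $s\in[\beta m,(1-4\beta)m]$ be active. Then $\abs{S-z}_{s+T}\leq1$. If $A_{s+T}$ fails, we get $\abs{S_{s+T}-z}_{s+T}\leq T2^T+2$, and hence $\abs{S_{s+T}-z}_s\leq CT^2\leq T^3$. So $A_{s+T}$ or $B_s$ occurs.

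All the words are $\beta$-regular, so at most $2\beta m/l$ values of $s$ are inactive. Some residue class modulo $T$ therefore contains at least $(1-8\beta)m/T$ active values in $[\beta m,(1-4\beta)m]$. Either $B_s$ occurs for at least $(1-9\beta)m/T$ of them, or $A_{s+T}$ occurs for at least $\beta m/3T$ values of $s$ in one class modulo $3T$. Take a union bound over the class and the set of values, and multiply the conditional probabilities. The probability in the lemma is at most
\[
3T\,2^{m/T}\Big[\big(C_lT^64^{-T}\big)^{(1-9\beta)m/T}+e^{-c\beta Tm/3}\Big].
\]
This is at most $2^{-(2-20\beta)m}$ if $T$ is large in terms of $\beta$ and $l$, and $m$ is large in terms of $T$.
\end{proof}

\end{document}
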